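\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{On Helly--Gallai numbers of quasialgebraic families: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chelnokov and Dol'nikov bounded the Helly--Gallai numbers of quasialgebraic
families of sets. We derive their main theorem from a single extremal choice
of a subfamily. We also shorten the proofs of their two special bounds and
improve one of them.
\end{abstract}

\maketitle

\section{Statements of the problems and the results}

This paper concerns the following question: how many members of a family must
be examined at a time to decide whether $t$ points pierce the whole family?
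Throughout, $d,m\ge0$ and $t\ge1$ are integers. Sets and families may be
infinite.

\begin{definition}
A \emph{$t$-transversal} of a family is a set of at most $t$ points that meets
all its members. The \emph{Helly--Gallai number} $HG(t,\mathcal C)$ of a class
$\mathcal C$ of families is the least $k$ such that every $F\in\mathcal C$
without a $t$-transversal has a subfamily of at most $k$ members without a
$t$-transversal.
\end{definition}

For algebraic varieties given by equations of bounded degree, these numbers are
due to Motzkin \cite{M} when $t=1$, and to Deza and Frankl \cite{DF} and
Dol'nikov \cite{D} in general. For sets of bounded size they are given by
Bollob\'as's theorem \cite{B}. Chelnokov and Dol'nikov \cite{CD} introduced the
following combinatorial setting.

\begin{definition}
Put $F^0=F$ and $F^{k+1}=\{A\cap B: A,B\in F^k,\ A\ne B\}$. The class $QA^d_m$
of \emph{quasialgebraic families} of dimension $m$ and degree $d$ consists of
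those $F$ for which no member of $F^m$ has more than $d$ points.
\end{definition}

Our aim is a simple proof of their main result, \cite[Theorem 1]{CD}. The proof
also yields the last assertion below.

\begin{theorem}
\[
\binom{d+m+t}{d+m}\le HG(t,QA^d_m)\le\sum_{i=0}^{d+m}t^i .
\]
Moreover, every $F\in QA^d_m$ has a subfamily of at most $\sum_{i=0}^{d+m}t^i$
members with exactly the same $t$-transversals as $F$.
\end{theorem}

\begin{corollary}[\cite{CD}]
$HG(1,QA^d_m)=d+m+1$.
\end{corollary}

The proof of the upper bound in \cite{CD} passes to a minimal family without a
$t$-transversal, tacitly assumed finite, and attaches to each member a
transversal of the others. It then develops a codimension for intersections,
settles $d=0$ by induction on the codimension, and runs a second induction
on $d$. We need none of these steps. We take a largest subfamily obeying certain
size quotas, so the required bound on its size holds by definition. One
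inequality then shows that each of its $t$-transversals pierces the whole
family. Infinite families require no separate treatment.

The recurrence $N\mapsto1+tN$ and the standard example for the lower bound are
the same as in \cite{CD}. The bound $t^2+t+1$ also appears for pseudolines
in \cite{BRAG} and for linear set pair systems in \cite{FGK}. Selecting sets
under quotas is an idea from kernelization. Fafianie and Kratsch \cite{FK} use
it for sets of at most $d$ points, keeping at most $d!\,(t+1)^d$ of them.
Guillemot \cite{G}, following Langerman and Morin \cite{LM}, uses quotas that
depend on chain lengths in an intersection closure. He enforces them by repeated
contractions, so the outcome need not be a subfamily. Fabia\'nski, Pilipczuk,
Siebertz and Toru\'nczyk \cite{FPST} obtain related Helly-type bounds by a
Ramsey-type argument on semi-ladders. Our contribution is to state the quotas
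directly in terms of the operation $G\mapsto G^k$. With Lemma 1, this makes
closures, chains, semi-ladders and contractions unnecessary.

The proof of Theorem 1 is contained in Sections 2 and 3. As a supplement,
Sections 4 and 5 treat the two special cases for which \cite{CD} gives sharper
bounds.

\begin{theorem}
\[
\binom{d+3}{2}\le HG(2,QA^d_1)\le\max\left(\frac98d^2+3,\binom{d+3}{2}\right).
\]
In particular, $HG(2,QA^d_1)=\binom{d+3}{2}$ for $d\le4$.
\end{theorem}

\begin{theorem}
\[
\binom{t+2}{2}\le HG(t,QA^1_1)\le\max\left(t^2-t+3,\binom{t+2}{2}\right).
\]
\end{theorem}

\begin{remark}
Theorem 2 of \cite{CD} has $2d^2$ in place of $\frac98d^2$. Equality is proved
there for $d\le3$ and announced for $d\le7$. Theorem 3 is
\cite[Theorem 3]{CD}. Our Lemmas 2 and 3 replace Lemmas 9--25 of that paper.
Its remaining theorem, on the $(p,q)$-property, is not about Helly--Gallai
numbers and is not considered here.
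\end{remark}

\section{Basic Definitions and Notations}

The empty set is allowed as a member of a family, and $G^k=\emptyset$ means that
$G^k$ has no members at all. Clearly $G\subseteq F$ implies $G^k\subseteq F^k$.
We write
\[
G_x=\{A\in G: x\in A\},\qquad N_k=\sum_{0\le i<k}t^i .
\]
Thus $N_0=0$, and $N_k=1+tN_{k-1}$ for $k\ge1$.

\begin{definition}
A family $K$ is \emph{sparse} if $|G|\le N_k$ whenever $G\subseteq K$, $k\ge0$
and $G^k=\emptyset$.
\end{definition}

\begin{proposition}
If $|B|\le s$ for all $B\in F^k$, then $|B|\le s-j$ for all $B\in F^{k+j}$,
$j\ge0$. In particular, $F^{d+m+1}=\emptyset$ for $F\in QA^d_m$.
\end{proposition}

\begin{proof}
The intersection of two distinct sets is a proper subset of at least one of
them, so each step lowers the bound by one. No set has negative size.
\end{proof}

\begin{proposition}
$HG(t,QA^d_m)\ge\binom{d+m+t}{d+m}$.
\end{proposition}

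\begin{proof}
Take $|V|=d+m+t$ and $F=\{A\subseteq V:|A|=d+m\}$. Then $F\in QA^d_m$ by
Proposition 1. Any $t$ points miss some member of $F$, while for each $A\in F$
the $t$ points of $V\setminus A$ pierce all members except $A$.
\end{proof}

\section{Proof of theorem 1}

\begin{lemma}
If $A\in G$, $x\notin A$ and $G^{k+1}=\emptyset$, then $(G_x)^k=\emptyset$.
\end{lemma}

\begin{proof}
Otherwise we can pick $B_i\in(G_x)^i\subseteq G^i$ for $i=0,\dots,k$. Every
$B_i$ contains $x$, and so differs from every subset of $A$. Hence,
successively,
\[
A\in G^0,\qquad A\cap B_0\in G^1,\qquad\dots,\qquad
A\cap B_0\cap\dots\cap B_k\in G^{k+1},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The lower bound is Proposition 2, and the upper bound follows from the last
assertion, which we now prove. Let $F\in QA^d_m$. The empty family is sparse,
and by Proposition 1 every sparse subfamily of $F$ has at most
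$N_{d+m+1}=\sum_{i=0}^{d+m}t^i$ members. Let $K$ be a largest one.

Suppose that a $t$-transversal $X$ of $K$ misses some $A\in F$. Then
$A\notin K$, so $K\cup\{A\}$ is not sparse: there are $G\subseteq K\cup\{A\}$
and $k$ with $G^k=\emptyset$ and $|G|>N_k$. Since $K$ is sparse, $A\in G$, and
therefore $k\ge1$. For each $x\in X$ we have $G_x\subseteq K$, and
$(G_x)^{k-1}=\emptyset$ by Lemma 1, so $|G_x|\le N_{k-1}$. But $X$ meets every
member of $G$ except $A$, whence
\[
|G|\le1+\sum_{x\in X}|G_x|\le1+tN_{k-1}=N_k ,
\]
a contradiction. Thus $K$ and $F$ have the same $t$-transversals.
\end{proof}

\section{Proof of theorem 2}

The lower bounds in Theorems 2 and 3 are cases of Proposition 2. For the upper
bounds we use a notion from \cite{CD}.

\begin{definition}
A family $F$ has the \emph{$t$-property} if for each $A\in F$ there is a set
$X(A)$ of at most $t$ points that misses $A$ and meets all other members. We fix
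one such set for each $A$ and call it the \emph{representation} of $A$.
\end{definition}

Adding new points if necessary, we assume that $|X(A)|=t$. Distinct members have
distinct representations. By Theorem 1, a quasialgebraic family without a
$t$-transversal has a finite subfamily without one, and a minimal such subfamily
has the $t$-property. So it suffices to bound the size of finite families with
the $t$-property. In particular, Theorem 2 follows from the next lemma.

\begin{lemma}
A finite family $F\in QA^d_1$ with the $2$-property has at most
$f(d)=\max\bigl(\frac98d^2+3,\binom{d+3}{2}\bigr)$ members.
\end{lemma}

\begin{proof}
The maximum is attained by the second term for $d\le4$ and by the first for
$d\ge4$. Hence $f(d)\ge f(d-1)+d+2$ for $d\ge1$. We use induction on $d$. For
$d=0$ the members are disjoint, so $|F|\le3$.

Let $d\ge1$ and $F\ne\emptyset$. Choose a point $x$ lying in the largest number
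$r$ of representations, say $X(A_i)=\{x,y_i\}$ for $1\le i\le r$. The points
$y_i$ are distinct. Put $M=F\setminus F_x$.

\emph{Case 1: $|M|\le d+2$.} Deleting $x$ from all members of $F_x$ gives a
family in $QA^{d-1}_1$. It has the $2$-property, since the representations of
these members avoid $x$. So $|F|\le f(d-1)+d+2\le f(d)$.

\emph{Case 2: $|M|\ge d+3$.} Every member of $M\setminus\{A_i\}$ contains $y_i$.
Thus $r\le d$, as otherwise two members of $M\setminus\{A_1,\dots,A_{d+1}\}$
would share $d+1$ points. We can therefore choose three members of
$M\setminus\{A_1,\dots,A_r\}$. Let $W$ be the union of their pairwise
intersections. All three contain $y_1,\dots,y_r$, so $|W|\le r+3(d-r)$. The
representation of any other member of $F$ pierces these three sets with two
points, so it meets $W$. No point lies in more than $r$ representations, and
hence
\[
|F|-3\le r|W|\le r(3d-2r)\le\frac98d^2 .\qedhere
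\]
\end{proof}

\begin{remark}
Case 1 and the inequality $r\le d$ come from \cite[Lemmas 3, 9 and 16]{CD}. The
count with three sets replaces the weighted double counting used there, as well
as the separate arguments for $d=1,2,3$.
\end{remark}

\section{Proof of theorem 3}

By the reduction in Section 4, it remains to prove the following.

\begin{lemma}
A finite family $F\in QA^1_1$ with the $t$-property has at most
$g(t)=\max\bigl(t^2-t+3,\binom{t+2}{2}\bigr)$ members.
\end{lemma}

\begin{proof}
The maximum is attained by the second term for $1\le t\le4$ and by the first for
$t\ge4$. Hence $g(t)\ge g(t-1)+t+1$ for $t\ge2$. We use induction on $t$. For
$t=1$ there cannot be four members, since the representations of two of them
would give two common points of the other two. Now let $t\ge2$. We may assume
$|F|\ge t+1$.

\emph{Case 1: $|F_x|\ge t+1$ for some $x$.} Any point other than $x$ lies in at
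most one member of $F_x$. Applied to $X(A)$ with $A\in F_x$, this gives
$|F_x|=t+1$. Applied to $X(A)$ with $A\in F\setminus F_x$, it gives $x\in X(A)$.
The sets $X(A)\setminus\{x\}$ then show that $F\setminus F_x$ has the
$(t-1)$-property. So $|F|\le g(t-1)+t+1\le g(t)$.

\emph{Case 2: $|F_x|\le t$ for all $x$, and $X(A)$ meets $X(B)$ for some
$A\ne B$.} Put $s=|X(A)\cap X(B)|$, so that $1\le s\le t-1$. At most $st$
members meet $X(A)\cap X(B)$. Each remaining member other than $A$ and $B$
contains a point of $X(A)\setminus X(B)$ and a point of $X(B)\setminus X(A)$,
and these two points determine it. Therefore
\[
|F|\le2+st+(t-s)^2=t^2+2-s(t-s)\le t^2-t+3 .
\]

\emph{Case 3: the representations are pairwise disjoint.} Fix $t+1$ members and
let $W$ be the union of their pairwise intersections. The representation of any
other member pierces these $t+1$ sets with $t$ points, so it meets $W$. Hence
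\[
|F|\le t+1+|W|\le t+1+\binom{t+1}{2}=\binom{t+2}{2}.\qedhere
\]
\end{proof}

\begin{remark}
Case 1 is the argument of \cite[Lemma 10]{CD}. Cases 2 and 3 replace the rest of
the proof given there.
\end{remark}

\begin{thebibliography}{99}

\bibitem{M} Motzkin T.S., A proof of Hilbert's Nullstellensatz,
Math. Z. 63 (1955), 341--344.

\bibitem{DF} Deza M., Frankl P., A Helly type theorem for hypersurfaces,
J. Combin. Theory Ser. A 45 (1987), 27--30.

\bibitem{D} Dol'nikov V.L., A theorem of Helly type for sets defined by systems
of equations, Math. Notes 46 (1989), 837--840.

\bibitem{B} Bollob\'as B., On generalized graphs,
Acta Math. Acad. Sci. Hungar. 16 (1965), 447--452.

\bibitem{CD} Chelnokov G.R., Dol'nikov V.L., On transversals of quasialgebraic
families of sets, arXiv:1312.4110 (2013).

\bibitem{BRAG} Subramanya Bharadwaj B.V., Rao C.H., Ashok P., Govindarajan S.,
On piercing (pseudo)lines and boxes,
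\texttt{csa.iisc.ac.in/\textasciitilde gsat/papers/lines.pdf}.

\bibitem{FGK} F\"uredi Z., Gy\'arf\'as A., Kir\'aly Z., Problems and results on
1-cross intersecting set pair systems, arXiv:1911.03067 (2019).

\bibitem{FK} Fafianie S., Kratsch S., Streaming kernelization,
arXiv:1405.1356 (2014).

\bibitem{G} Guillemot S., Parameterized covering in semi-ladder-free
hypergraphs, arXiv:2311.00466 (2023).

\bibitem{LM} Langerman S., Morin P., Covering things with things,
Discrete Comput. Geom. 33 (2005), 717--729.

\bibitem{FPST} Fabia\'nski G., Pilipczuk M., Siebertz S., Toru\'nczyk S.,
Progressive algorithms for domination and independence, arXiv:1811.06799 (2018).

\end{thebibliography}

\end{document}
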